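\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\date{}
\begin{document}

{\large\bf
\begin{center}
Integrability, frequencies and periods\\ of reductions of the Toda chain
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{abstract}
Svinin's reductions of the Toda chain are shown to be Liouville integrable in
every dimension. On the regular real tori, the frequency map of the lattice
shift is one-to-one outside one resonant hypersurface, and the rotation vectors
fill two explicit simplices and their common vertex. For the reduction of order
$m$, the minimal periods of real solutions are $1$ and the integers that divide
neither $m$ nor $m+1$.
\end{abstract}

\newpage

Suitable constraints turn the Volterra and Toda chains into ordinary differential
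equations, on which the lattice shift acts as an auto-B\"acklund transformation
(ABT). For each $m\ge1$, Svinin \cite{s1} found such a reduction of the Toda chain
with $m+1$ degrees of freedom. He gave its Lagrangian, checked Liouville
integrability for $m=1$, and conjectured it for all $m$. The conjecture is
repeated in \cite{s2}. Lax pairs and integrals for many related reductions of the
Volterra chain were found later \cite{s3,mikh}, and one family of Volterra maps was
proved integrable in \cite{hrv}. These works do not determine which frequencies and
periods the real solutions have. Such questions have been answered for planar maps
like the Lyness map \cite{bc,br}. For more degrees of freedom, the closest result
we know is the local nondegeneracy of the frequencies of finite-gap KdV solutions
\cite{kr,bk}.

In this note we first prove the conjecture (Proposition 1), by the standard
$r$-matrix method. We then obtain our main results, which are global and hold for
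every $m$. The rotation vector and the mean spacing of a generic real solution
determine all its integrals, and we find all rotation vectors that occur
(Proposition 7). We also find all periods (Proposition 8). Both results rest on
the solution of an inverse problem for harmonic measures at two points
(Proposition 6). To our knowledge these three statements are new.

Consider the Toda chain with the constraint of \cite{s1},
\begin{equation}
\ddot u_i=e^{u_{i-1}-u_i}-e^{u_i-u_{i+1}},\qquad
\dot u_i+\dots+\dot u_{i+m-1}=e^{u_{i-1}-u_{i+m}},\qquad i\in\mathbb Z .
\label{toda}
\end{equation}
Put $N=m+1$ and $q_j=u_j$ for $j=1,\dots,N$. By \cite{s1}, equations (\ref{toda})
are equivalent to the system
\begin{equation}
\begin{aligned}
\ddot q_1&=(\dot q_1+\dots+\dot q_m)e^{q_N-q_1}-e^{q_1-q_2},\\
\ddot q_k&=e^{q_{k-1}-q_k}-e^{q_k-q_{k+1}},\qquad k=2,\dots,m,\\
\ddot q_N&=e^{q_m-q_N}-(\dot q_2+\dots+\dot q_N)e^{q_N-q_1},
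\end{aligned}
\label{sys}
\end{equation}
together with its ABT
\begin{equation}
\tilde q_j=q_{j+1}\quad(j\le m),\qquad \tilde q_N=q_1-\ln(\dot q_2+\dots+\dot q_N).
\label{abt}
\end{equation}

Introduce the notation
$$
v_i=\dot u_i,\quad a_i=e^{u_{i-1}-u_i},\quad b_i=e^{u_{i+m}-u_i},\quad
c_i=e^{u_{i-1}-u_{i+m}}.
$$
The constraint and its time derivative read
\begin{equation}
v_i+\dots+v_{i+m-1}=c_i,\qquad v_{i+m}+b_i=v_{i-1}+b_{i-1}.
\label{conf}
\end{equation}
We call a real sequence $(u_i,v_i)_{i\in\mathbb Z}$ satisfying (\ref{conf}) a
{\it configuration}. Configurations are the two-sided orbits of the ABT. By
(\ref{conf}), the number
$$
K=v_i+\dots+v_{i+m}+b_i
$$
does not depend on $i$. With $d_i=K-v_i$ we have
\begin{equation}
a_i=b_ic_i,\quad a_{i+m}=b_{i-1}c_i,\quad d_i=b_i+c_{i+1},\quad d_{i+m}=b_i+c_i .
\label{rel}
\end{equation}

Let $(S\psi)_i=\psi_{i+1}$ and $J=S+d_i+a_iS^{-1}$. Relations (\ref{rel}) say that
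$$
J=(S+b_i)(1+c_iS^{-1}),\qquad S^mJS^{-m}=(1+c_iS^{-1})(S+b_i).
$$
So one Darboux transformation shifts $J$ by $m$ sites, a closing condition in the
spirit of \cite{vs}. It follows that $J$ commutes with
$$
W=S^N+b_iS^m .
$$
Let $M_i(z)$ be the matrix of $W$ on the solutions of $J\psi=z\psi$, in the
coordinates $(\psi_i,\psi_{i-1})$. All the $M_i$ are conjugate, and
$$
M_1=\begin{pmatrix}z-c_1&-a_N\\1&b_0\end{pmatrix}U_m\cdots U_1,\qquad
U_k=\begin{pmatrix}z-d_k&-a_k\\1&0\end{pmatrix}.
$$
Put $\xi_j=d_j$ for $j\le m$ and $\xi_N=c_1=d_N-b_1$. Inserting the matrices
$\operatorname{diag}(1,e^{u_{k-1}})$ between the factors shows that $M_1$ is
conjugate to $T=L_N\cdots L_1$, where
$$
L_k=\begin{pmatrix}z-\xi_k&-e^{-q_k}\\e^{q_k}&0\end{pmatrix}\ (k\le m),\qquad
L_N=\begin{pmatrix}z-\xi_N&-e^{-q_N}\\\xi_Ne^{q_N}&1\end{pmatrix}.
$$
These are $m$ Toda matrices \cite{skl} and one matrix of the dimer self-trapping
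type \cite{kss}. We have $\det T=z$, and we define the functions $I_k$ by
$$
Q(z)=\operatorname{tr}T=z^N-I_1z^{N-1}+I_2z^{N-2}-\dots+(-1)^NI_N .
$$

The Lagrangian of (\ref{sys}) is
$$
\mathcal L=-\sum_{j<k}\dot q_j\dot q_k-\sum_{j=1}^me^{q_j-q_{j+1}}
-(\dot q_1+\dots+\dot q_m)e^{q_N-q_1}.
$$
It differs from that of \cite{s1} by a total derivative. (The sign of the first sum
is the one used there for $m=1$; the general formula of the arXiv version has a
misprint.) The momenta are $-\xi_j$, and $\sum\xi_j=mK$. Hence $(q,\xi)$ are global
coordinates on the phase space $\mathbb R^{2N}$, with
$\{\xi_j,q_k\}=\delta_{jk}$.

\medskip
{\bf Proposition 1.} For every $m$, the functions $I_1,\dots,I_N$ are functionally
independent first integrals of (\ref{sys}) in involution. The ABT (\ref{abt}) is
canonical and preserves each of them.

{\it Proof.} A direct check shows that each $L=L_j$ satisfies
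$$
\{L_{ab}(z),L_{cd}(y)\}=\frac{L_{cb}(z)L_{ad}(y)-L_{cb}(y)L_{ad}(z)}{z-y}.
$$
This relation passes to products of matrices with mutually commuting entries, and it
implies $\{Q(z),Q(y)\}=0$ \cite{skl}. Expanding the trace gives
$$
I_1=mK,\qquad
I_2=\sum_{j<k}\xi_j\xi_k-\sum_{j=2}^Na_j-\xi_Nb_1=\tfrac12m(m-1)K^2-\mathcal H,
$$
where $\mathcal H=-\sum_{j<k}v_jv_k+\sum_{j=2}^Na_j$ is the energy. So the $I_k$ are
first integrals. The part of $I_k$ of highest degree in $\xi$ is the $k$th
elementary symmetric function. The highest part of $\det(\partial I/\partial\xi)$ is
therefore a Vandermonde determinant, which proves independence.

The shift preserves $Q=\operatorname{tr}M_i$. For the form
$\vartheta=\sum\xi_j\,\dd q_j$, relations (\ref{rel}) give
$$
\tilde\vartheta-\vartheta=c_2\,\dd u_{N+1}-(b_1+c_2)\,\dd u_1+b_1\,\dd u_N
=\dd(b_1-c_2).
$$
Only finitely many sites enter these two computations. They are thus valid on an open
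part of the phase space, and by analyticity wherever the ABT is defined. $\Box$
\medskip

Because of the logarithm in (\ref{abt}), a real solution of (\ref{sys}) need not
extend to a real solution on the whole lattice. Let
$\mathcal D\subset\mathbb R^{2N}$ be the set of points that extend to
configurations.

\medskip
{\bf Proposition 2.} In every configuration $K>0$, and all $b_i$, $c_i$ lie between
$(mK)^{-2m}$ and $mK$. Solutions of (\ref{sys}) that start in $\mathcal D$ exist
for all time and stay in $\mathcal D$.

{\it Proof.} The bounds follow from the identities
$$
c_i+\sum_{j=i}^{i+m-1}(b_j+c_{j+1})=mK,\qquad b_i\prod_{j=i+1}^{i+m}b_jc_j=1 .
$$
Up to a common translation of the $q_j$, an orbit of the ABT therefore lies in a
compact set, depending only on $K$, on which the ABT and its inverse are defined. The
solutions through all points of the orbit exist and stay in the domain of these maps
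for a time that depends only on $K$. During that time they form an orbit. Since $K$ is
conserved, the step can be repeated. $\Box$
\medskip

To describe $\mathcal D$ we need some potential theory. Let $E\subset(0,\infty)$ be
a union of $n\ge2$ disjoint intervals $E_j=[\lambda_{2j-1},\lambda_{2j}]$, called
bands and numbered from left to right. The $j$th gap lies between $E_j$ and
$E_{j+1}$. Let $G(z,y)$ be the Green function of $\overline{\mathbb C}\setminus E$,
let $\capa E$ be the logarithmic capacity, and put
$$
g=G(\cdot,\infty),\qquad g_0=G(\cdot,0),\qquad \gamma=G(0,\infty).
$$
Denote by $\alpha_j$ and $\beta_j$ the harmonic measures of $E_j$ at $\infty$ and at
$0$. Both $\alpha$ and $\beta$ are probability vectors with positive entries.

In the upper half-plane write $g=\re f$ and $g_0=\re f_0$, with $f$, $f_0$
holomorphic and vanishing at $\lambda_{2n}$. Put $R_E=\prod_k(z-\lambda_k)$, and take
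$\sqrt{R_E}\sim z^n$ at infinity. Then
$$
f'=\frac{P}{\sqrt{R_E}},\qquad f_0'=\frac{P_0}{z\sqrt{R_E}},\qquad
P=\prod_{j=1}^{n-1}(z-s_j),
$$
where $s_j$ lies in the $j$th gap, and $P_0$ is a real polynomial of degree at most
$n-1$ with $P_0(0)\ne0$. The two harmonic measures have densities $|f'|/\pi$ and
$|f_0'|/\pi$ on $E$. Define a continuous function $\kappa$ on $(0,\infty)$ by
$\kappa=g_0/g$ off $E$ and $\kappa=P_0/(zP)$ on $E$.

\medskip
{\bf Proposition 3.} The function $\kappa$ is strictly decreasing, and $\kappa'<0$
in the gaps. In particular $g_0'(s_j)<0$, and
\begin{equation}
\beta_1/\alpha_1>\beta_2/\alpha_2>\dots>\beta_n/\alpha_n .
\label{mono}
\end{equation}

{\it Proof.} For real $c$, the polynomial $P_0-czP$ is nonzero and has degree at most
$n$. It is the numerator of the derivative of $g_0-cg$, a function that vanishes on
$E$. By Rolle's theorem it has a zero in each of the $n-1$ gaps. Every solution of
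$\kappa=c$ supplies one more zero: directly if the solution lies on $E$, and by
Rolle's theorem otherwise. A solution in a gap at which $\kappa'=0$ supplies two more.
Hence $\kappa$ is injective and has no critical point in a gap. It decreases from
$+\infty$ to $0$. Finally, $\beta_j/\alpha_j$ is an average of $\kappa$ over $E_j$.
$\Box$
\medskip

We shall also meet sets with $\lambda_1=0$. For these we put $g_0=0$, $\gamma=0$ and
$\beta=(1,0,\dots,0)$.

We use three standard facts. The first concerns conformal maps \cite{ey}.

(A) Put $h_j=g(s_j)$. The function $f$ maps the upper half-plane onto a {\it comb}:
the half-strip $\re f>0$, $0<\im f<\pi$, with the slits $0<\re f\le h_j$,
$\im f=\pi(\alpha_{j+1}+\dots+\alpha_n)$ removed. Every probability vector $\alpha$
with positive entries and every $h\in(0,\infty)^{n-1}$ arise in this way, from a set
that is unique up to $z\mapsto cz+c'$ with $c>0$.

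The other two concern finite-gap operators \cite{teschl,csz}. An operator $J$ with
$a_i>0$ is conjugate to the symmetric Jacobi matrix with entries $\sqrt{a_i}$, $d_i$.
Let $\mathcal T(E)$ be the set of those $J$ that have spectrum $E$ and are
reflectionless, which means that the diagonal entries of the resolvent have purely
imaginary boundary values almost everywhere on $E$.

(B) The set $\mathcal T(E)$ is a torus of dimension $n-1$. Its elements depend
smoothly on the $\lambda_k$ and on the angles that parametrize the Dirichlet data. In
suitable coordinates the shift acts on it as translation by
$(\alpha_1,\dots,\alpha_{n-1})$ modulo $1$, and
$\lim(a_1\cdots a_k)^{1/k}=(\capa E)^2$.

(C) For $J\in\mathcal T(E)$, let $\psi^\pm$ be the Weyl solutions of $J\psi=z\psi$,
square summable at $\pm\infty$ after symmetrization. There are real polynomials
$F_i$, $H_i$ such that
$$
\psi^\mp_{i+1}/\psi^\mp_i=\bigl(H_i\pm\sqrt{R_E}\bigr)/(2F_i).
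$$
As $z\to\infty$, this ratio behaves like $z$ for $\psi^-$ and like $a_{i+1}/z$ for
$\psi^+$.

A Darboux transformation is known to act on $\mathcal T(E)$ as a translation; see for
instance \cite{py}. This suggests the following construction.

\medskip
{\bf Proposition 4.} Let $E\subset[0,\infty)$ have $n\ge2$ bands, and let
$\varepsilon=\pm1$, with $\varepsilon=1$ if $0\in E$. Suppose that
\begin{equation}
(2m+1)\alpha_j+\varepsilon\beta_j\in2\mathbb Z\ \text{ for all }j,\qquad
(2m+1)\ln\capa E=\varepsilon\gamma .
\label{quant}
\end{equation}
Then every $J\in\mathcal T(E)$ comes from a configuration, unique up to a common
translation of the $u_i$. Its polynomial is $Q=w+z/w$, where $w$ is holomorphic off
$E$, $w\sim z^N$ at infinity, and
\begin{equation}
\ln|w|=\tfrac12\ln|z|+(m+\tfrac12)g+\tfrac12\varepsilon g_0 .
\label{w}
\end{equation}

{\it Proof.} By (\ref{quant}), the harmonic conjugate of the right side of (\ref{w})
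has periods in $2\pi\mathbb Z$, and the right side is $N\ln|z|+o(1)$ at infinity. So
$w$ exists and is real on $\mathbb R\setminus E$. Both $w$ and $z/w$ are holomorphic
off $E$ and bounded near $E$, and on $E$ we have $w(x+i0)w(x-i0)=|w|^2=x$. Thus
$w+z/w$ continues across the bands, while $w-z/w$ changes sign. Hence
\begin{equation}
w+z/w=Q,\qquad w-z/w=C\sqrt{R_E}
\label{QC}
\end{equation}
for some real polynomials $Q$ and $C$.

In the expression $\frac12(Q-CH_i)\psi_i+CF_i\psi_{i+1}$, replace each $z^k\psi_j$ by
$(J^k\psi)_j$. This defines a difference operator $W$ of finite order, independent of
$z$. By (C), $W\psi^-=w\psi^-$ and $W\psi^+=(z/w)\psi^+$. Let $z\to\infty$. The first
equation shows that the highest term of $W$ is $S^N$. The second shows that its lowest
term is $(a_{i+1}\cdots a_{i+m})^{-1}S^m$. Choose $u_i$ with $a_i=e^{u_{i-1}-u_i}$.
Then $W=S^N+b_iS^m$, and the first two relations (\ref{rel}) hold identically.

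The commutator $[W,J]$ has finite order and annihilates $\psi^-$ for all large $z$, so
it vanishes. Its coefficients at $S^m$ and $S^N$ give
$$
c_{i+1}+d_{i+m}=c_i+d_i,\qquad d_{i+N}+b_i=d_i+b_{i+1}.
$$
Put $\eta_i=d_i-b_i-c_{i+1}$. The first equation gives $d_{i+m}-b_i-c_i=\eta_i$, and
then the second gives $\eta_{i+1}=\eta_i=\eta$. So $J-\eta$ satisfies (\ref{rel}), and
the determinant of $W$ on the solutions of $J\psi=z\psi$ is $z-\eta$. It also equals
$w\cdot z/w$, so $\eta=0$.

By (\ref{rel}), the sum $c_i+d_i+\dots+d_{i+m-1}$ is independent of $i$. We must take
$mK$ equal to this sum and $v_i=K-d_i$, and this choice satisfies (\ref{conf}). $\Box$
\medskip

Call a real monic polynomial $Q$ of degree $N$ {\it regular} if $R=Q^2-4z$ has $2N$
distinct real zeros. Then $E=\{R\le0\}$ consists of $N$ bands in $[0,\infty)$, and
$R=R_E$.

\medskip
{\bf Proposition 5.} (i) If $R$ has only simple zeros at a point of $\mathcal D$, then
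$Q$ is regular there.

(ii) For every regular $Q$, the corresponding level set of $I_1,\dots,I_N$ in
$\mathcal D$, taken modulo translations, is the $m$-dimensional torus
$\mathcal T(E)$. On it the ABT has rotation vector $\alpha$, and the mean spacing is
$$
\delta=\lim_{k\to\infty}(u_0-u_k)/k=2\ln\capa E .
$$

(iii) Regular polynomials correspond bijectively to the sets $E\subset[0,\infty)$
with $N$ bands that satisfy one of the following conditions, in which $\nu=2m+1$:
$$
\begin{array}{lll}
I_N>0:& \lambda_1>0,\ \ \beta_j=2-\nu\alpha_j\ \ (j\ge1), & \delta=2\gamma/\nu;\\[2pt]
I_N=0:& \lambda_1=0,\ \ \alpha=\alpha^*=(1,2,\dots,2)/\nu, & \delta=0;\\[2pt]
I_N<0:& \lambda_1>0,\ \ \beta_1=\nu\alpha_1,\ \ \beta_j=\nu\alpha_j-2\ \ (j\ge2), &
\delta=-2\gamma/\nu .
\end{array}
$$

{\it Proof.} Take a configuration. By Proposition 2, the symmetrized $J$ and $W$ are
bounded. For nonreal $z$ the Weyl solutions are independent and unique up to factors,
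so they are eigenvectors of $W$. The eigenvalues $w_\pm$ are holomorphic for nonreal
$z$, and $(w_--w_+)^2=R$. Simple zeros of $R$ are therefore real, which proves (i).

Now let $Q$ be regular. Put $\rho_\pm=\psi^\pm_{i+1}/\psi^\pm_i$, and let $F$ be the
lower left entry of $M_{i+1}$, a real monic polynomial of degree $m$. Then
$w_--w_+=F(\rho_--\rho_+)$, and so
$$
\bigl((z-J)^{-1}\bigr)_{ii}=\frac1{\rho_--\rho_+}=\frac F{\sqrt R}.
$$
These functions are holomorphic off $E$. Almost everywhere on $E$ they are purely
imaginary and nonzero. Hence $J\in\mathcal T(E)$.

Next, start from any regular $Q$ and put $w=(Q+\sqrt R)/2$. Then $w(Q-w)=z$, and
$|w|^2=z$ on $E$. The only possible zero of $w$ is at the origin, where
$2w=(-1)^N(I_N+|I_N|)$, and $0\in E$ exactly when $I_N=0$. The maximum principle gives
(\ref{w}), with $\varepsilon=1$ if $I_N\ge0$ and $\varepsilon=-1$ if $I_N<0$. Since
$w$ is single-valued and $w\sim z^N$, conditions (\ref{quant}) hold. Proposition 4 and
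(B) now give (ii).

The integers $k_j=(\nu\alpha_j+\varepsilon\beta_j)/2$ have sum $m+(1+\varepsilon)/2$.
If $\varepsilon=1$, they are positive, so they all equal $1$. If $\varepsilon=-1$,
they exceed $-1/2$ and have sum $N-1$, so one of them is $0$. In this case $k_j=0$
means $\beta_j/\alpha_j=\nu$, and $k_j>0$ means $\beta_j/\alpha_j<\nu$. By
(\ref{mono}), $k_1=0$ and all other $k_j$ equal $1$. This gives the three conditions.
Conversely, each of them implies (\ref{quant}). Comparing degrees in (\ref{QC}) gives
$C=1$, so the resulting $Q$ is regular and has $R=R_E$. $\Box$
\medskip

We call these tori {\it regular}. By (B), the map $(I_1,\dots,I_N)$ has a smooth local
section through each of their points, so the integrals are independent there. The rest
of $\mathcal D$ lies in a proper analytic subset of the phase space, where the
discriminant of $R$ vanishes.

Proposition 5 turns the study of the frequencies into the problem of recovering $E$
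from $\alpha$, $\beta$ and $\gamma$. We now solve it.

\medskip
{\bf Proposition 6.} Let $n\ge2$, and consider the sets $E\subset(0,\infty)$ with $n$
bands up to dilation. The map $E\mapsto(\alpha,\beta,\gamma)$ is a real analytic
diffeomorphism onto an open set of the form
$$
\{(\alpha,\beta,\gamma):\ \text{(\ref{mono}) holds},\ \ \gamma>\gamma_*(\alpha,\beta)\},
\qquad 0\le\gamma_*(\alpha,\beta)<\infty .
$$
Here $\alpha$ and $\beta$ range over the probability vectors with positive entries.

{\it Proof.} In this proof and the next, a dot denotes the derivative along a family
of sets, at fixed $z$.

{\it Step 1: coordinates.} By (A), the analytic functions $(\alpha,h,\gamma)$ of the
endpoints determine $E$ up to dilation and take all positive values allowed by
$\sum\alpha_j=1$. Indeed, the origin is the unique point to the left of $E$ at which
$g=\gamma$.

Consider a family with constant $\alpha$. Then $\dot f$ is real on
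$\mathbb R\setminus E$, imaginary on the bands and bounded at infinity. Near an
endpoint $\lambda$, $f$ is a fixed constant plus $\sqrt{z-\lambda}$ times an analytic
function, so
\begin{equation}
\dot f=-\dot\lambda f'+O(|z-\lambda|^{1/2}).
\label{edge}
\end{equation}
By reflection, $\dot f=A/\sqrt{R_E}$, where $A$ is a real polynomial of degree at most
$n$ and $A(\lambda)=-\dot\lambda P(\lambda)$. Moreover $\dot f(s_j)=\dot h_j$ and
$\dot f(0)=\dot\gamma$. If $\capa E$ is constant, then $\deg A<n$. If also $\dot h=0$
and $\dot\gamma=0$, then $A$ has $n$ zeros, so $A=0$ and all $\dot\lambda$ vanish.
Hence $(\alpha,h,\gamma)$ are global analytic coordinates.

{\it Step 2: injectivity.} Let $\omega_k(z)$ be the harmonic measure of
$E_{k+1}\cup\dots\cup E_n$ at $z$, and put
$B_k=\omega_k(0)=\beta_{k+1}+\dots+\beta_n$ for $1\le k<n$. Locally $\omega_k$ is the
real part of a function with derivative $Y_k/\sqrt{R_E}$, where $Y_k$ is a real
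polynomial of degree at most $n-2$. Fix $\alpha$ and $\gamma$, vary $h$, and consider
$$
\chi=\dot\omega_k-\re(\dot f\,Y_k/P).
$$
This function vanishes on the bands. By (\ref{edge}) and its analogue for $\omega_k$,
the singularities at the endpoints cancel. Off $E$ it is harmonic, including at
infinity, except at the points $s_j$. There its singular part is
$-\dot h_j\,\omega_k'(s_j)\,g''(s_j)^{-1}\re(z-s_j)^{-1}$. Consequently
$$
\chi(z)=-\sum_j\dot h_j\,\frac{\omega_k'(s_j)}{g''(s_j)}\,
\partial_yG(z,y)\big|_{y=s_j}.
$$
At $z=0$ we have $\dot f(0)=\dot\gamma=0$, and we obtain
\begin{equation}
-\frac{\partial B_k}{\partial h_j}=\omega_k'(s_j)\,\frac{g_0'(s_j)}{g''(s_j)} .
\label{jac}
\end{equation}
The last fraction is positive, by Proposition 3 and because $g''(s_j)<0$.

We claim that all principal minors of (\ref{jac}) are positive. Take a nonempty set
$X\subset\{1,\dots,n-1\}$ and, for $j\in X$, any point $x_j$ in the $j$th gap. Suppose
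that $\det(\omega_k'(x_j))_{k,j\in X}=0$. Then a nontrivial combination $\omega$ of
the $\omega_k$, $k\in X$, has a critical point in each gap with index in $X$. The
increment of $\omega_k$ across the $j$th gap is $\delta_{jk}$, so by Rolle's theorem
$\omega$ has a critical point in each remaining gap too. The numerator of $\omega'$
has degree at most $n-2$ and has $n-1$ zeros. So $\omega$ is constant, which
contradicts the values of its increments. The determinant thus has a constant sign.
Its integral over the product of the gaps is $\det(\delta_{jk})=1$, and the claim
follows.

The Gale--Nikaido theorem \cite{gn} states that a differentiable map of a rectangular
region is injective if all principal minors of its Jacobian matrix are everywhere
positive. Applying it to $h\mapsto-B$, we conclude that
$E\mapsto(\alpha,\beta,\gamma)$ is an injective local diffeomorphism.

{\it Step 3: a bound.} Up to a constant, $g$ is the integral of $\ln|z-x|$ against a
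positive measure on $(0,\infty)$. Hence $g(z)\ge g(|z|)$, and $g\ge h_j$ on the circle
$|z|=s_j$. The maximum principle gives $g\ge h_j\omega_j$ inside this circle. At the
origin this reads
\begin{equation}
h_jB_j\le\gamma .
\label{bound}
\end{equation}

{\it Step 4: existence for large $\gamma$.} Fix a pair $\alpha$, $\beta^\circ$
satisfying (\ref{mono}), and let $B_j^\circ$ be the corresponding sums. Given
$\gamma$, put $\Lambda=1+\gamma/B^\circ_{n-1}$. Compose the map
$h\mapsto h+B(h)-B^\circ$ with the nearest point projection onto the cube
$[1,\Lambda]^{n-1}$. By Brouwer's theorem the composition has a fixed point $h$. The
equality $h_j=\Lambda$ would force $B_j\ge B_j^\circ$, contrary to (\ref{bound}). So
for each $j$,
$$
B_j=B_j^\circ\ \text{ if }h_j>1,\qquad B_j\le B_j^\circ\ \text{ if }h_j=1 .
$$

Suppose that $h_j=1$ for some fixed $j$ along a sequence $\gamma\to\infty$. Pass to a
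subsequence on which every $h_i$ is either bounded or tends to infinity. Put
$h_0=\gamma$, $h_n=\infty$, $B_0=B_0^\circ=1$ and $B_n=B_n^\circ=0$. Let $k<j<l$ be
the indices nearest to $j$ for which $h_k,h_l\to\infty$. Then eventually
$B_k=B_k^\circ$ and $B_l=B_l^\circ$.

Let $\ell_0$ bound the $h_i$ with $k<i<l$, and let $\ell=\min(h_k,h_l)$. Consider the
rectangle $\ell_0<\re f<\ell$ in the comb, between the slits $k$ and $l$; the upper
and lower sides of the comb count as slits $0$ and $n$. The function
$g_0\circ f^{-1}$ is positive and harmonic there. The horizontal sides of the
rectangle are images of real intervals that avoid $E$ and $0$, and
$g_0(\bar z)=g_0(z)$. So repeated reflection extends this function to a positive
harmonic function in the whole vertical strip $\ell_0<\re f<\ell$.

The two ends of the middle vertical section of the rectangle correspond to points
$0<x'<x''$ with $g(x')=g(x'')$. Between these points lie the bands
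$E_{k+1},\dots,E_l$. Since $\ell\to\infty$, Harnack's inequality gives
$\kappa(x')/\kappa(x'')\to1$. By Proposition 3, the ratios $\beta_i/\alpha_i$ with
$k<i\le l$ become asymptotically equal. Therefore
$$
B_j\longrightarrow B_l^\circ+(B_k^\circ-B_l^\circ)\,
\frac{\alpha_{j+1}+\dots+\alpha_l}{\alpha_{k+1}+\dots+\alpha_l}.
$$
This limit exceeds $B_j^\circ$, because $\beta_i^\circ/\alpha_i$ is strictly
decreasing. That contradicts $B_j\le B_j^\circ$. Hence $B=B^\circ$ for all large
$\gamma$.

{\it Step 5: the attained values of $\gamma$ form a half-line.} For fixed $\alpha$ and
$\beta$ these values form an open set, by Step 2. Along a family with constant
$\alpha$ and $\beta$, the argument of Step 1 also gives
$\dot f_0=A_0/\sqrt{R_E}$, with $\deg A_0\le n$ and
$A_0(\lambda)=-\dot\lambda P_0(\lambda)/\lambda$. Following an idea of Krichever
\cite{kr,bk}, consider the rational function
$$
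\dot ff_0'-\dot f_0f'=\frac{AP_0-zA_0P}{zR_E}.
$$
It has no poles at the endpoints, and it vanishes at infinity. Since $f_0'\sim-1/z$ at
the origin,
\begin{equation}
\dot ff_0'-\dot f_0f'=-\dot\gamma/z .
\label{wr}
\end{equation}
At $z=s_j$ this gives $\dd h_j/\dd\gamma=-1/(s_jg_0'(s_j))>0$. As $\gamma$ increases
through a bounded interval, the $h_j$ increase and remain bounded by (\ref{bound}).
They have a limit in $(0,\infty)^{n-1}$, so the family continues. Thus every value
larger than an attained one is attained. $\Box$
\medskip

We return to the Toda chain. In the hyperplane $\alpha_1+\dots+\alpha_N=1$, define
$$
\begin{aligned}
\Sigma_+&=\Bigl\{\alpha_1<\alpha_2<\dots<\alpha_N<\tfrac2{2m+1}\Bigr\},\\
\Sigma_-&=\Bigl\{\alpha_1>0,\ \ \alpha_2>\dots>\alpha_N>\tfrac2{2m+1}\Bigr\}.
\end{aligned}
$$
These are disjoint open simplices of dimension $m$ with the common vertex $\alpha^*$.

\medskip
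{\bf Proposition 7.} Let $m\ge1$.

(i) For each choice of sign, the frequency map
$(I_1,\dots,I_N)\mapsto(\alpha,\delta)$ is a real analytic diffeomorphism from the set
of regular tori with $\pm I_N>0$ onto an open set
$$
\{(\alpha,\delta):\ \alpha\in\Sigma_\pm,\ \ \pm\delta>\delta_\pm(\alpha)\},\qquad
0\le\delta_\pm(\alpha)<\infty .
$$
The regular tori with $I_N=0$ are all mapped to $(\alpha^*,0)$, and their
configurations have period $2m+1$. In particular, the rotation vectors of regular tori
fill exactly the set $\Sigma_+\cup\{\alpha^*\}\cup\Sigma_-$.

(ii) Where $I_N>0$, we have $\partial K/\partial\delta>0$ at fixed $\alpha$. Hence, for
each fixed $K$, the rotation vector alone is a global coordinate on the set of these
tori. Every $\alpha\in\Sigma_+$ belongs to exactly one of them once $K$ is large
enough.

{\it Proof.} (i) Express $\beta$ through $\alpha$ as in Proposition 5(iii). The ratio
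$\beta_j/\alpha_j$ equals $2/\alpha_j-\nu$ if $I_N>0$. If $I_N<0$, it equals $\nu$ for
$j=1$ and $\nu-2/\alpha_j$ for $j\ge2$. So positivity of $\alpha$ and $\beta$ together
with (\ref{mono}) is equivalent to $\alpha\in\Sigma_\pm$.

Given $(\alpha,\delta)$, put $\gamma=\pm\nu\delta/2$. By Proposition 6, a set with
these $\alpha$, $\beta$, $\gamma$ exists precisely when
$\pm\delta>2\gamma_*(\alpha,\beta)/\nu$, and it is unique up to dilation. The
condition $\capa E=e^{\delta/2}$ fixes the dilation. Then $Q$ is the polynomial part
of $\sqrt{R_E}$ at infinity. All these steps are analytic in both directions. For
$I_N=0$ the assertions follow from Proposition 5 and (B), and such tori exist by (A).

(ii) Vary $Q$ with $\alpha$, and hence $\beta$, fixed. By (\ref{w}),
$$
\Theta:=\ln w-\tfrac12\ln z=(m+\tfrac12)f+\tfrac12f_0 .
$$
Differentiating $w+z/w=Q$ gives
$$
\dot\Theta=\frac{\dot Q}{\sqrt R},\qquad
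\Theta'=\frac{zQ'-Q/2}{z\sqrt R}=\frac{(m+\frac12)D}{z\sqrt R},
$$
where $D$ is monic of degree $N$. By (\ref{wr}),
$\dot f\Theta'-\dot\Theta f'=-\dot\gamma/(2z)$. So at each zero $t$ of $D$ with
$tP(t)R(t)\neq0$,
$$
\dot Q(t)=\dot\gamma\,\frac{R(t)}{2tP(t)} .
$$

We locate the zeros. The function $\re\Theta$ tends to $+\infty$ at both ends of
$(-\infty,0)$, so it has a critical point $t_0<0$. In the $j$th gap,
$\re\Theta=g\cdot(m+\frac12+\frac12\kappa)$ has a maximum point $t_j$. Since
$\kappa'<0$, we have $g'(t_j)>0$, that is, $t_j<s_j$. Thus the zeros of $D$ satisfy
$$
t_0<0<t_1<s_1<t_2<\dots<t_m<s_m .
$$
It follows that $t_jP(t_j)D'(t_j)<0$ and $R(t_j)>0$ for $j=0,\dots,m$. The polynomial
$\dot Q$ has degree at most $m$, and its coefficient of $z^m$ is $-m\dot K$. Lagrange
interpolation gives
$$
m\frac{\dd K}{\dd\gamma}=-\frac12\sum_{j=0}^m\frac{R(t_j)}{t_jP(t_j)D'(t_j)}>0 .
$$
Finally, $a_i\le(mK)^2$ by Proposition 2, so $K\to\infty$ as $\delta\to\infty$. $\Box$
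\medskip

The same tools settle the question of periods, for all real solutions and not only for
regular ones. We say that a configuration has period $p$ if the sequence $(a_i,v_i)$
does. The minimal period does not change with time.

\medskip
{\bf Proposition 8.} Equations (\ref{toda}) have a real solution of minimal period $p$
if and only if $p=1$, or $p$ divides neither $m$ nor $m+1$.

{\it Proof.} The solutions $u_i=-i\delta+te^{N\delta}/m$ have period $1$.

Suppose a configuration has period $m$. Then $c_i=v_i+\dots+v_{i+m-1}$ and
$b_i^{-1}=a_{i+1}\cdots a_{i+m}$ are independent of $i$, so the period is $1$ by
(\ref{rel}). Suppose it has period $m+1$. Then $c_i=a_i\cdots a_{i+m}$ is constant, so
$v_{i+m}=v_i$ and $v_i$ is constant too. By (\ref{rel}) the period is again $1$.

Now let $p$ divide neither $m$ nor $m+1$. The remainder $r$ of $m$ modulo $p$
satisfies $1\le r\le p-2$. We look for a set with two bands and $\alpha_1=1/p$.

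If $2r+1\ne p$, put
$$
(\varepsilon,\beta_1)=
\begin{cases}
\bigl(-1,\ (2r+1)/p\bigr)&\text{if }2r+1<p,\\
\bigl(1,\ 2-(2r+1)/p\bigr)&\text{if }2r+1>p.
\end{cases}
$$
The integrality conditions in (\ref{quant}) hold. Also $3/p\le\beta_1<1$, so
(\ref{mono}) holds. Proposition 6 provides a set $E$ with these $\alpha$ and $\beta$,
and a dilation gives it the capacity required in (\ref{quant}).

If $2r+1=p$, then $(2m+1)/p$ is an odd integer. By (A) there is a set with
$\alpha_1=1/p$, $\lambda_1=0$ and $\capa E=1$. It satisfies (\ref{quant}) with
$\varepsilon=1$.

In both cases Proposition 4 yields configurations. By (B), the shift acts on them as a
rotation of a circle by $1/p$ of a turn, so their minimal period is $p$. By
Proposition 2 they extend to solutions for all time. $\Box$
\medskip

These results also apply to the Volterra chain with the constraint
$$
r(i)+\dots+r(i+2m-1)=r(i-1)r(i)\cdots r(i+2m).
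$$
By \cite{s1}, a positive solution gives a real solution of (\ref{toda}) through
$v_k=r(2k-1)+r(2k)$ and $a_k=r(2k-2)r(2k-1)$. The quadratic form of the symmetrized
operator $K-J$ is
$$
\sum_k\Bigl(\sqrt{r(2k-2)}\,\varphi_{k-1}-\sqrt{r(2k-1)}\,\varphi_k\Bigr)^2,
$$
so $E\subset[0,K]$ when $Q$ is regular. Along each of the bands $E_2,\dots,E_N$ the
argument of $w$ changes by $\pi$, so $Q=2\re w$ has a zero inside each of them. These
$m$ zeros lie in $(0,K)$, and all $N$ zeros add up to $mK$. The last zero is therefore
positive, and $I_N>0$. By Proposition 7(ii), the number $K$ and the rotation vector
$\alpha\in\Sigma_+$ determine all the integrals $I_k$ of such a solution.

For $m=1$ the thresholds in Proposition 7 can be written down. Here
$$
K=\dot q_1+\dot q_2+e^{q_2-q_1},\qquad I_2=\dot q_1\dot q_2-e^{q_1-q_2}
$$
are, up to sign, the two integrals of \cite{s1}, and the ABT becomes the recurrence
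$$
a_{i-1}+a_{i+1}=\frac K{a_i}-\frac1{a_i^2}.
$$
The simplices are the intervals $\frac13<\alpha_1<\frac12$ and $0<\alpha_1<\frac13$.
Fix $\alpha$ and $\gamma$. By (\ref{jac}) and (\ref{bound}), $\beta_1$ increases to
$1$ as $h_1$ runs from $0$ to $\infty$. As $h_1\to0$ the gap closes, and the Poisson
formula for one interval gives the limiting value
$$
\tan(\pi\beta_1/2)=\coth(\gamma/2)\tan(\pi\alpha_1/2).
$$
Substituting $\beta_1=2-3\alpha_1$ or $\beta_1=3\alpha_1$, we find
$$
\delta_\pm(\alpha)=\tfrac23\bigl|\ln(2\cos\pi\alpha_1)\bigr| .
$$
This agrees with the linearization of the recurrence at its fixed point $a=e^\delta$,
which gives $2\cos2\pi\alpha_1=e^{-3\delta}-2$. Every minimal period except $2$ occurs.

For $m>1$ we have no closed formula for $\delta_\pm$. It would also be interesting to
find the analogue of Proposition 7 for the Volterra constraints of \cite{s1} whose sum
has an odd number of terms, since these are not covered by the passage to
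(\ref{toda}).

\end{document}
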